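# Proper conflict-free colouring: seven colours for $K_5$-minor-free graphs and six for treewidth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez, Lintzmayer and Sambinelli proved that every graph with neither a $K_5$ minor nor a $(K_3\vee\overline{K_3})$ minor has a proper conflict-free 7-colouring. We remove the second hypothesis, which lowers the best known bound for $K_5$-minor-free graphs from 8 to 7. We also show that $2k$ colours suffice for graphs of treewidth at most $k$, where $k\ge3$, improving the known bound $2k+1$. For $k=3$ this is sharp, and it proves the six-colour conjecture of Fabrici, Lužar, Rindošová and Soták for planar graphs of treewidth at most three.

## 1. Introduction

All graphs are finite and simple. A proper vertex colouring is *proper conflict-free* (PCF) if every non-isolated vertex has a colour that occurs exactly once in its open neighbourhood. The least number of colours in such a colouring of $G$ is $\chi_{\rm pcf}(G)$. This parameter can increase when edges are deleted, so bounds for edge-maximal graphs do not pass to subgraphs.

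### Previous results

Fabrici, Lužar, Rindošová and Soták [5] proved that planar graphs satisfy $\chi_{\rm pcf}\le 8$. They constructed a planar graph that needs six colours and conjectured that six always suffice.

Put $Q_6=K_3\vee\overline{K_3}$, where $\vee$ denotes the join. To our knowledge, the best bounds so far for the classes considered here are as follows.

* Jiménez, Lintzmayer and Sambinelli [6] proved $\chi_{\rm pcf}\le7$ for graphs with neither a $K_5$ minor nor a $Q_6$ minor. These include all planar graphs. For general $K_5$-minor-free graphs they proved $\chi_{\rm pcf}\le8$.
* Liu [8] proved $\chi_{\rm pcf}\le 2k+1$ for graphs of treewidth at most $k$, even in the list setting.

For the weaker notion of odd colouring, in which "exactly once" is replaced by "an odd number of times", the bound $2k+1$ follows from [3]. Kashima and Ozeki [7] improved it for $k$-trees, but their result does not cover subgraphs of $k$-trees.

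### New results

**Theorem 1.** *Every $K_5$-minor-free graph $G$ satisfies $\chi_{\rm pcf}(G)\le7$.*

**Theorem 2.** *Let $k\ge3$. Every graph $G$ of treewidth at most $k$ satisfies $\chi_{\rm pcf}(G)\le2k$. For $k=3$ the bound is attained by a planar graph.*

Theorem 1 strictly strengthens the main theorem of [6]. Theorem 2 determines the exact maximum on the subclass of graphs of treewidth at most three. Its hypothesis $k\geq 3$ is necessary, since $\chi_{\rm pcf}(P_3)=3$ and $\chi_{\rm pcf}(C_5)=5$. We do not settle the six-colour conjecture for all planar graphs, for which the upper bound remains 7.

### Method

The proof in [6] uses a *selector of width three*. This is an independent set, coloured with three colours, such that every closed neighbourhood contains some colour exactly once. Four further colours come from a proper colouring of a minor. Both constructions go back to Abel et al. [1].

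A $K_5$-minor-free graph need not have such a selector (Section 5), so this argument cannot give Theorem 1. We use the same two constructions but allow errors on certain edges. We show that each faulty edge can be cut off by a separating triangle in an edge-maximal supergraph. It is then repaired by a Kempe-type exchange of two colours behind that triangle.

Theorem 2 is proved separately, by a greedy colouring that looks one vertex ahead.

## 2. A separation lemma

Call a graph *saturated* if it has no $K_5$ minor and is edge-maximal with this property. Let $V_8$ be the 8-cycle with its four long diagonals. We use two classical results.

* **Wagner's theorem** ([9]; see [4, Theorem 7.3.4]). Every saturated graph with at least four vertices can be constructed recursively from plane triangulations and copies of $V_8$ by pasting along triangles and edges.
* Every $K_5$-minor-free graph is 4-colourable. This follows from Wagner's theorem and the Four Colour Theorem [2].

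Let $X$ be a clique of a graph $\Gamma$, and let $K$ be a union of components of $\Gamma-X$. We need two elementary facts.

**(C1)** A path with both ends outside $K$ can be shortened through $X$ so that it avoids $K$. Hence a set that separates two vertices in $\Gamma-K$ also separates them in $\Gamma$.

**(C2)** If $\Gamma$ is saturated, then so is $\Gamma-K$. Indeed, pasting two $K_5$-minor-free graphs along a clique creates no $K_5$ minor. So an edge that could be added to $\Gamma-K$ could also be added to $\Gamma$.

Call a clique $X$ a *strong cutset* if either $|X|\le2$ and $\Gamma-X$ is disconnected, or $|X|=3$ and $\Gamma-X$ has at least three components. The following is a standard consequence of Wagner's theorem.

**Lemma 3.** *Every saturated graph is planar, is $V_8$, or has a strong cutset.*

*Proof.* We use induction along Wagner's construction. Suppose $\Gamma$ is obtained by pasting $\Gamma_1$ and $\Gamma_2$ along $X$, where both graphs have vertices outside $X$. If $|X|=2$, then $X$ is a strong cutset.

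Let $X$ be a triangle. Neither $\Gamma_i$ is $V_8$, since $V_8$ is triangle-free. By (C1), a strong cutset of $\Gamma_i$ is a strong cutset of $\Gamma$. We may therefore assume that both $\Gamma_i$ are planar. If some $\Gamma_i-X$ is disconnected, then $X$ is a strong cutset of $\Gamma$. Otherwise $X$ bounds a face in each $\Gamma_i$, so $\Gamma$ is planar. ∎

A *frame* in $\Gamma$ is a tuple $(A,B,r,L)$, where $A,B,L$ are vertex sets, $r$ is a vertex and $|L|\ge3$. Its *parts* are $A$, $B$, $\{r\}$ and the singletons $\{t\}$ for $t\in L$. We require that:

* the parts are nonempty, connected and pairwise disjoint;
* each of $A$, $B$, $\{r\}$ is adjacent to every other part.

**Lemma 4.** *Let $(A,B,r,L)$ be a frame in a saturated graph $\Gamma$, and let $t\in L$. Then $\Gamma$ has a triangle $\{r,a,b\}$, with $a\in A$ and $b\in B$, that separates $t$ from $L\setminus\{t\}$.*

*Proof.* We use induction on $|V(\Gamma)|$. The frame gives a $Q_6$ minor. Since $Q_6$ contains $K_{3,3}$, the graph $\Gamma$ is not planar. Also $\Gamma\ne V_8$, because $Q_6$ has twelve edges and every six-vertex minor of $V_8$ has fewer. By Lemma 3, $\Gamma$ has a strong cutset $X$.

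We first note when the frame can be restricted. Let $K$ be a component of $\Gamma-X$ that contains none of $A,B,\{r\}$ entirely, and suppose $|L\setminus K|\ge3$. Then
$$(A\setminus K,\ B\setminus K,\ r,\ L\setminus K)$$
is a frame in $\Gamma-K$, which is saturated by (C2). Its parts are connected by (C1). If two surviving parts were joined by an edge with an end in $K$, then both meet the clique $X$, so they are still adjacent.

If some component $K$ of $\Gamma-X$ contains no part entirely, we apply induction to $\Gamma-K$ and finish by (C1).

So assume that every component contains a part. There are at least two components, and each of $A,B,\{r\}$ is adjacent to all other parts. Hence none of these three sets lies within a component, and each of them meets $X$. Thus $X=\{r,a,b\}$ with $a\in A$ and $b\in B$. As $X$ is a strong cutset, $\Gamma-X$ has at least three components, and each contains a vertex of $L$.

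Let $K_1$ be the component containing $t$. If $K_1\cap L=\{t\}$, then $X$ is the required triangle.

Otherwise choose $t'\in (K_1\cap L)\setminus\{t\}$, two other components $K_2,K_3$, and a vertex $t''\in K_2\cap L$. Apply induction to the restricted frame in $\Gamma-K_3$, and let $Y$ be the resulting triangle. Since $Y$ separates $t$ from $t'$, it meets $K_1$. Since $Y$ is a clique, it therefore misses $K_2$.

Every vertex of $X$ has a neighbour in $K_2$. This is because $t''$ is adjacent to each of the connected sets $A,B,\{r\}$, and each of these meets $X$ in exactly one vertex. Consequently $X\setminus Y$ lies in the component of $(\Gamma-K_3)-Y$ containing $t''$.

The component of $(\Gamma-K_3)-Y$ containing $t$ therefore avoids $X$. It has no neighbour in $K_3$, so it is also a component of $\Gamma-Y$. It contains no other vertex of $L$, so $Y$ is the required triangle. ∎

## 3. Proof of Theorem 1

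We may assume that $G$ is connected and has at least two vertices. Fix a saturated graph $\Gamma\supseteq G$ on the same vertex set. Adjacency refers to $G$ unless $\Gamma$ is mentioned.

### Step 1. Three zones

The following lemma is from [1], in the form given in [6].

**Lemma 5.** *Every nonempty connected graph has a set $D$ of vertices at pairwise distance at least three such that $N[D]$ is connected and dominating.*

*Proof.* Start with a single vertex. As long as possible, add a vertex at distance exactly three from the current set. Each addition keeps $N[D]$ connected. At the end every vertex is within distance two of $D$. ∎

Apply Lemma 5 to $G$. Call the resulting set $S_5$, and put $Z_5=N_G[S_5]$. Next apply the lemma to each component $R$ of $G-Z_5$, obtaining a set $D_R$. Put
$$S_6=\bigcup_R D_R,\qquad Z_6=\bigcup_R N_R[D_R],\qquad Z_7=V(G)\setminus(Z_5\cup Z_6).$$
Write $z(v)=i$ if $v\in Z_i$.

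For $i\in\{5,6\}$, every vertex of $Z_i\setminus S_i$ has exactly one neighbour in $S_i$. The set $S_5\cup S_6$ is independent and has no neighbour in $Z_7$.

Let $T$ be a component of $G[Z_7]$, contained in the component $R$ of $G-Z_5$. Put $B_T=N_R[D_R]$. The sets $Z_5$ and $B_T$ are connected and adjacent, and every vertex of $T$ has a neighbour in each of them. A cycle in $T$ would therefore give a $K_5$ minor, so $T$ is a tree. Moreover,
$$(Z_5,\ B_T,\ r,\ N_T(r))\ \text{ is a frame in }\Gamma\text{ whenever }\deg_T(r)\ge3. \tag{1}$$

### Step 2. Choosing witnesses

Root each tree $T$ at a vertex of degree at most one. At every vertex that has children, choose the edge to one child. The chosen edges partition $V(T)$ into downward paths, some of which may be single vertices.

Call the remaining edges of $T$ *side edges*. We always write a side edge as $rt$, where $r$ is the parent of $t$. Then $t$ is the first vertex of its path. The vertex $r$ has at least two children, so it is not the root, and $\deg_T(r)\ge3$.

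Define $S_7\subseteq Z_7$ as follows. On each downward path $v_1\dots v_m$, put $v_i$ in $S_7$ exactly when

1. $i\equiv2\pmod3$, if $m\not\equiv1\pmod3$;
2. $i\equiv1\pmod3$, if $m\equiv1\pmod3$ and $v_1$ is the root;
3. $i\equiv0\pmod3$, if $m\equiv1\pmod3$ and $v_1$ is not the root.

Every vertex of the path outside $S_7$ has exactly one neighbour in $S_7$ on that path, with one exception. In case 3 the vertex $v_1$ has none, and we call it *exceptional*.

The lower end of a side edge is never in $S_7$. Hence $S=S_5\cup S_6\cup S_7$ is independent in $G$.

For each vertex $v$ we now choose a neighbour $p(v)$, whose colour will eventually be unique in $N_G(v)$.

* If $v\in Z_i\setminus S_i$ with $i\in\{5,6\}$, let $p(v)$ be its neighbour in $S_i$.
* If $v\in Z_7\setminus S_7$ is not exceptional, let $p(v)$ be its neighbour in $S_7$ on its own path.
* If $v$ is exceptional, let $p(v)$ be its parent.
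* If $v\in S_7$ and its tree has at least two vertices, let $p(v)$ be a neighbour on its own path. Such a neighbour exists by the definition of $S_7$.
* For every other $v\in S$, let $p(v)$ be any neighbour.

For every side edge $rt$ we have $p(r)\in Z_7$ and $p(r)\ne t$.

A *labelling* assigns to each vertex $v$ an ordered pair $(c(v),w(v))$ of distinct elements of $\{1,\dots,7\}$. Put $P(v)=\{c(v),w(v)\}$. An edge $uv$ of $G$ is *correct* if
$$c(u)\ne c(v),\qquad w(u)=c(v)\iff p(u)=v,\qquad w(v)=c(u)\iff p(v)=u.$$
If every edge of $G$ is correct, then $c$ is a PCF colouring, since $p(v)$ is the only neighbour of $v$ with colour $w(v)$.

A side edge $rt$ is *twisted* if it is not correct but would become correct on interchanging $c(r)$ and $w(r)$. Being correct and being twisted are both preserved when one permutation of the colours is applied to the labels of both ends.

Call a labelling *admissible* if it has the following two properties.

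**(A1)** Every edge of $G$ is correct or is a twisted side edge.

**(A2)** If $rt$ is a side edge and $x\in Z_5\cup Z_6$ is adjacent to $r$ in $\Gamma$, then $P(r)\cap P(x)=\varnothing$.

### Step 3. An admissible labelling exists

Since $S$ is independent, $p(s)\notin S$ for all $s\in S$. The sets
$$\{u\}\cup\{s\in S:p(s)=u\}\qquad(u\notin S)$$
therefore partition $V(G)$ into connected *classes*.

Contract every class in $\Gamma$. The resulting graph is $K_5$-minor-free, so it has a proper colouring with colours $1,2,3,4$. Let $h(v)$ be the colour of the class of $v$. Two vertices adjacent in $\Gamma$ have the same value of $h$ if and only if they lie in the same class. Define
$$(c(v),w(v))=\begin{cases}(z(v),h(v))&\text{if }v\in S,\\ (h(v),z(v))&\text{if }v\notin S.\end{cases}$$

We check (A1) for the three kinds of edge of $G$.

*A non-side edge $uv$ with $u,v\notin S$.* The ends lie in different classes, so $c(u)\ne c(v)$. Both $c$-values are at most 4, and both $w$-values are at least 5. Also $p(u)\ne v$ and $p(v)\ne u$. The edge is correct.

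*A non-side edge $su$ with $s\in S$ and $u\notin S$.* Here $c(s)\ge5>c(u)$. The equality $w(s)=c(u)$ says that $h(s)=h(u)$, which holds exactly when $p(s)=u$. The equality $w(u)=c(s)$ says that $z(u)=z(s)$. By the definition of $p$, and because $su$ is not a side edge, this holds exactly when $p(u)=s$. The edge is correct.

*A side edge $rt$.* Since $t\notin S$ and $p(r)\ne t$, the ends lie in different classes. Thus $t$ has label $(h(t),7)$, and $P(r)=\{h(r),7\}$ with $h(r)\ne h(t)$. If $p(t)=r$, the edge is correct when $r$ has label $(7,h(r))$. If $p(t)\ne r$, it is correct when $r$ has label $(h(r),7)$. So the edge is correct or twisted.

To check (A2), let $rt$ be a side edge. The unique vertex outside $S$ in the class of $r$ is $r$ or $p(r)$, so it lies in $Z_7$. Since $S_5\cup S_6$ has no neighbour in $Z_7$, the whole class lies in $Z_7$. If $x\in Z_5\cup Z_6$ is adjacent to $r$ in $\Gamma$, it follows that $h(x)\ne h(r)$. Also $z(x)\ne z(r)$, so $P(x)\cap P(r)=\varnothing$.

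### Step 4. Removing the twisted edges

Choose an admissible labelling with as few twisted edges as possible. Suppose that a side edge $rt$, in the tree $T$, is twisted.

By (1) and Lemma 4, $\Gamma$ has a triangle $\{r,a,b\}$, with $a\in Z_5$ and $b\in Z_6$, that separates $t$ from $N_T(r)\setminus\{t\}$. Let $K$ be the component of $\Gamma-\{r,a,b\}$ containing $t$.

Let $\sigma$ be the transposition of the colours $c(r)$ and $w(r)$. Apply $\sigma$ to both entries of the label of every vertex in $K$. The effect on an edge of $\Gamma$ is as follows.

* If neither end is in $K$, both labels are unchanged.
* If both ends are in $K$, both labels are transformed by $\sigma$.
* If the edge joins $K$ to $a$ or $b$, both labels are again transformed by $\sigma$, because $\sigma$ fixes the labels of $a$ and $b$ by (A2).
* If the edge joins $r$ to a vertex $x\in K\setminus Z_7$, both labels are unchanged, because $\sigma$ fixes the label of $x$ by (A2).

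So on every edge of $\Gamma$, except those joining $r$ to $K\cap Z_7$, the two labels undergo a common permutation of the colours. In particular, (A2) still holds.

By the choice of $K$, the only edge of $G$ joining $r$ to $K\cap Z_7$ is $rt$. Every other edge of $G$ therefore remains correct or twisted, as it was before.

Finally, the new labels of $r$ and $t$ arise from the old ones by interchanging the two entries at $r$ and then applying $\sigma$ to both labels. Since $rt$ was twisted, it is now correct.

We have obtained an admissible labelling with fewer twisted edges, a contradiction. Hence every edge is correct, and $c$ is a PCF 7-colouring of $G$. ∎

## 4. The upper bound in Theorem 2

Let $k\ge3$, and let $G$ have treewidth at most $k$. After adding isolated vertices, we may assume that $G$ is a spanning subgraph of a $k$-tree $\Gamma$ with a vertex ordering such that:

* the first $k$ vertices, called the *base*, form a clique of $\Gamma$ and are isolated in $G$;
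* for every other vertex $z$, its earlier neighbours in $\Gamma$ form a $k$-clique $T(z)$.

To make the base isolated, take any $k$-tree containing $G$, with initial clique $b_1,\dots,b_k$. Prepend a new clique $d_1,\dots,d_k$, and set $T(b_i)=\{d_i,\dots,d_k,b_1,\dots,b_{i-1}\}$.

A non-base vertex $v$ is *full* if it is adjacent in $G$ to every vertex of $T(v)$. A $k$-clique of $\Gamma$ is *demanded* if it equals $T(v)$ for some full vertex $v$.

### The invariant

We colour a growing set $X$ that contains the base and contains $T(v)$ for each non-base $v\in X$. A vertex of $X$ is *open* if it has no $G$-neighbour in $X$.

Each $x\in X$ has a colour $c(x)\in\{1,\dots,2k\}$. Each non-open $x\in X$ also has a *witness colour* $w(x)$. Put $P(x)=\{c(x)\}$ if $x$ is open, and $P(x)=\{c(x),w(x)\}$ otherwise. For a set $Y$, put $P(Y)=\bigcup_{y\in Y}P(y)$.

Two distinct vertices $x,y$ are *linked* if $P(x)\cap P(y)\ne\varnothing$. A set is *linked* if it contains two linked vertices. We maintain the following conditions.

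**(I1)** $c$ is a proper colouring of $\Gamma[X]$.

**(I2)** For each non-open $x\in X$, the colour $w(x)$ occurs exactly once on $N_G(x)\cap X$.

**(I3)** Every demanded clique contained in $X$ is linked.

Initially $X$ is the base, coloured with distinct colours. The base is not demanded, so the conditions hold. Values of $c$ and $w$ are never changed once assigned, so linked sets stay linked. When $X=V(G)$, conditions (I1) and (I2) give the required colouring. It remains to show that $X$ can always be enlarged.

### Two ways to extend

Let $z$ be the earliest vertex outside $X$. Put $T=T(z)$ and $N=T\cap N_G(z)$. The $\Gamma$-neighbours of $z$ in $X$ are exactly the vertices of $T$. The new $k$-cliques in $X\cup\{z\}$ are therefore
$$F_u=(T\setminus\{u\})\cup\{z\}\qquad(u\in T).$$
Below, $P(T)$ and $P(T\setminus\{u\})$ always denote these sets before the extension.

A colour is *legal* if it is not in $c(T)$ and is not the witness colour of a vertex of $N$. A legal colour exists. If $N\ne T$, at most $k+|N|\le 2k-1$ colours are illegal. If $N=T$, then $T$ is demanded and hence linked, so $|P(T)|\le2k-1$.

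We give $z$ a legal colour $\alpha$, and we give witness colour $\alpha$ to every vertex of $N$ that was open. We then finish in one of two ways.

**(a)** If $N=\varnothing$, leave $z$ open. Otherwise choose $u\in N$ and set $w(z)=c(u)$. Add $z$ to $X$.

**(b)** Choose $u\in T$ with $F_u$ demanded, a full vertex $v$ with $T(v)=F_u$, and a colour
$$\gamma\notin P(T\setminus\{u\})\cup c(N)\cup\{\alpha\}. \tag{2}$$
Set $c(v)=w(z)=\gamma$. Give witness colour $\gamma$ to every vertex of $T\setminus\{u\}$ that is still open. Set $w(v)=c(b)$ for some $b\in T\setminus\{u\}$. Add $z$ and $v$ to $X$.

Option (a) preserves (I1) and (I2), because $\alpha$ is legal and the colours on $T$ are distinct.

In option (b), $v\notin X$ because $z\notin X$. The $\Gamma$-neighbours of $v$ in $X\cup\{z\}$ are exactly the vertices of $F_u$. Condition (2) then gives (I1) and (I2). Moreover, $v$ is linked to both $z$ and $b$. Every new $k$-clique containing $v$ contains $z$ or $b$, so it is linked.

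Call $u\in T$ *critical* if $F_u$ is demanded and $T\setminus\{u\}$ is not linked before the extension. To preserve (I3), it suffices to make $F_u$ linked for every critical $u$.

If there is no critical vertex, use (a) with any choices. If some $u\in N$ is not critical, use (a) with $w(z)=c(u)$. This links $z$ to $u$, and $u$ lies in $F_y$ for every critical $y$.

We may therefore assume that a critical vertex exists and that every vertex of $N$ is critical.

### Case 1: $T$ is not linked

By (I3), $N\ne T$. Choose a critical vertex $u$, taking $u\in N$ if $N\ne\varnothing$. Choose $x\in T\setminus(N\cup\{u\})$.

If $x$ is not open, take $\alpha=w(x)$, which is legal because $T$ is not linked. If $x$ is open, take any legal $\alpha$. Apply (b) to $u$, with $\gamma$ chosen as follows.

* If $N=\varnothing$, take $\gamma=c(u)$.
* If $u\in N$ was not open, take $\gamma=w(u)$.
* If $u\in N$ was open, take any $\gamma\notin P(T)\cup\{\alpha\}$.

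In the first two cases, (2) holds because $T$ is not linked and $\alpha$ is legal. In the third case (2) is immediate, provided that $\gamma$ exists. It does: if $x$ was not open, then $\alpha\in P(T)$ and $|P(T)|\le2k-1$, and if $x$ was open, then $|P(T)|\le2k-2$.

Now $z$ is linked to $u$, through $\gamma$ in the first two cases and through $\alpha$ in the third. It is also linked to $x$, through $\alpha$ if $x$ was not open and through $\gamma$ otherwise. Every $F_y$ contains $z$ and at least one of $u,x$. So every $F_y$ is linked.

### Case 2: $T$ is linked

Every critical vertex belongs to every linked pair in $T$, so there are at most two critical vertices. Since $k\ge3$, the set $Y$ of non-critical vertices of $T$ is nonempty. It is disjoint from $N$, and it is contained in $F_u$ for every critical $u$. It therefore suffices to link $z$ to one vertex of $Y$. Fix a critical vertex $u$.

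Suppose first that some $a\in Y$ is open. Since $T$ is also linked, $|P(T)|\le2k-2$. Take any legal $\alpha$, and apply (b) to $u$ with any $\gamma\notin P(T)\cup\{\alpha\}$. Then $w(a)=w(z)=\gamma$, as required.

Suppose next that some non-open $a\in Y$ has a legal witness colour. Take $\alpha=w(a)$ and use (a).

In the remaining case, every $a\in Y$ has an illegal witness colour. Since $T\setminus\{u\}$ is not linked and $a\notin N$, this means that
$$w(a)=c(u),\qquad\text{or}\qquad u\in N\ \text{ and }\ w(a)=w(u). \tag{3}$$
In particular, $u$ is linked to a non-critical vertex, so $u$ is the only critical vertex.

Thus $Y=T\setminus\{u\}$. This set has at least two vertices, and their witness colours are distinct. Both alternatives in (3) must therefore occur. So $u\in N$, and $w(a)=c(u)$ for some $a\in Y$. Use (a) with $w(z)=c(u)$. This links $z$ to $a$.

In every case $X$ can be enlarged. Hence $\chi_{\rm pcf}(G)\le2k$. ∎

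## 5. Two examples

### Sharpness for treewidth three

We use the gadget and counting argument of Fabrici et al. [5], and check that they give a graph of treewidth three.

Take a wheel with hub $o$ and rim $abcd$. Add a vertex $p$ adjacent to $b,c$, and a vertex $q$ adjacent to $d,a$. This seven-vertex plane graph has four edge-disjoint facial triangles
$$oab,\qquad ocd,\qquad bcp,\qquad daq.$$
Inside each of these triangles $x_1x_2x_3$, add a vertex $x_0$ adjacent to $x_1,x_2,x_3$. Then, for $i=1,2,3$, add a vertex $y_i$ adjacent to the three vertices of $\{x_0,x_1,x_2,x_3\}\setminus\{x_i\}$.

The resulting graph is planar. It has treewidth three, because it arises from a wheel by repeatedly adding simplicial vertices of degree at most three.

Suppose it has a PCF 5-colouring. In each gadget, $x_0,\dots,x_3$ use four colours, and $y_i$ has either the colour of $x_i$ or the fifth colour. Some $y_i$ has the fifth colour, since otherwise every colour in $N(x_0)$ occurs twice. Hence at least two of $x_1,x_2,x_3$ see all four colours other than their own within the gadget.

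There are four gadgets and only seven original vertices, so some vertex does this in two gadgets. Its neighbour sets in these two gadgets are disjoint. It therefore has no uniquely occurring colour, a contradiction. This completes the proof of Theorem 2.

### Selectors alone cannot give Theorem 1

The following is a simplified form of a construction in [1]. Let $J_0=K_1$. Form $J_j$ from an edge $uv$ and four disjoint copies of $J_{j-1}$, by joining $u$ completely to two of the copies and $v$ completely to the other two. By induction, $J_j$ has treewidth at most $j$.

We claim that $J_j$ has no selector with $j$ colours. This is clear for $j=0$. Suppose $j\ge1$ and such a selector exists. It is independent, so we may assume that $u$ is not in it. Some colour occurs exactly once in $N[u]$, and so is absent from one of the two copies joined to $u$. The selector restricts to a selector of that copy with $j-1$ colours, a contradiction.

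Thus $J_3$ is $K_5$-minor-free and has no selector of width three. The exclusion of $Q_6$ cannot be dropped from the selector lemma of [6], although Theorem 1 shows that it can be dropped from the colouring theorem.
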